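\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\bA{{\bf A}}
\def\bW{{\bf W}}
\def\bD{{\bf D}}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large \bf Higgs Decay to Two Photons\\[2mm] in (Anti-)de Sitter Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip\bigskip

\begin{abstract}
The $W$ boson loop that couples the Higgs boson to two photons is evaluated in four-dimensional anti-de Sitter and de Sitter space, exactly in the curvature and in both masses. It is finite, is the same in unitary and $R_\xi$ gauges, and reduces to two one-dimensional integrals of Legendre functions. The standard amplitude is its zero-curvature limit. The constant responsible for non-decoupling receives no curvature correction, as the Goldstone-boson equivalence theorem confirms. The low-energy value $F_W=7$ is exact for every $W$ mass when the Higgs field has scaling dimension four.
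\end{abstract}
\end{titlepage}

\section{Introduction}

The $W$ boson loop dominates the decay $H\to\gamma\gamma$. For an on-shell Higgs field $h$ and an on-shell electromagnetic field, it contributes
\begin{equation}\label{eq:def}
\Gamma=\frac{e^2}{32\pi^2v}\,F_W\int d^4x\sqrt g\;h\,F^2,\qquad F^2\equiv F_{\mu\nu}F^{\mu\nu},
\end{equation}
to the Euclidean effective action. In flat space, with $\beta=4m_W^2/m_H^2$,
\begin{equation}\label{eq:flat}
F_W=2+3\beta+3\beta(2-\beta)f(\beta),\qquad f(\beta)=\arcsin^2(\beta^{-1/2})\quad(\beta\ge1).
\end{equation}

The value 7 for a light Higgs boson is due to Ellis {\it et al.}~\cite{Ellis}, and the full function to Shifman {\it et al.}~\cite{Shifman}. After the first term of Eq.~(\ref{eq:flat}) was disputed \cite{GWW}, Marciano, Zhang and Willenbrock \cite{MZW} obtained Eq.~(\ref{eq:flat}) in unitary gauge and in every $R_\xi$ gauge, and traced that term to the Goldstone bosons (see also Ref.~\cite{Shifman2}). The objection was renewed in Ref.~\cite{WuWu}, and the standard result has been confirmed by several further methods \cite{MV,GM,Duch}. Nielsen \cite{Nielsen} extended the calculation to a constant magnetic field. All of this work assumes flat spacetime.

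In curved space, loops with three vertices are much harder to evaluate. Scalar triangles in anti-de Sitter space (AdS) have been studied in Mellin space \cite{Aharony,Cardona}. In de Sitter space (dS) the triangle of conformally coupled scalars is known in closed form \cite{Pimentel,Henn}, and massive triangles with scalar external legs have recently been written as multiple integrals and series \cite{McCune,Chen}. With external photons, one-loop results exist for the vacuum polarization of scalar QED \cite{Ankur,Bianchi}. To our knowledge the $H\gamma\gamma$ loop has not been computed in either space.

We compute it here for any radius of curvature $L$. In AdS, Eq.~(\ref{eq:def}) turns out to hold unchanged. The loop, which is the boundary correlator of a scalar operator and two conserved currents, is a number $F_W$ times the tree-level contact diagram of $hF^2$. Define
\begin{equation}
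\lambda=m_W^2L^2=(\Delta_W-1)(\Delta_W-2),\qquad \eta=m_H^2L^2=\Delta_H(\Delta_H-3),
\end{equation}
with $\Delta_W>2$. Our main result is
\begin{equation}\label{eq:main}
\boxed{\;F_W=8-8J+12\,(\eta-2\lambda+4)\,S\;}
\end{equation}
where
\begin{equation}\label{eq:JS}
J=\int_1^\infty dc\;q^2\varphi,\qquad S=\int_1^\infty dc\;(q')^2\,w .
\end{equation}
Here $q=Q_{\Delta_W-2}(c)$ is the Legendre function of the second kind, a prime denotes $d/dc$, $s^2=c^2-1$, and
\begin{equation}\label{eq:phiw}
\varphi={}_2F_1\!\left(\Delta_H,3-\Delta_H;2;\frac{1-c}{2}\right),\qquad
w=\frac{\eta s^2\varphi-2cs^2\varphi'-4(\varphi-1)}{\eta(\eta+2)} .
\end{equation}
The singularities of $w$ at $\eta=0,-2$ are removable. The integrals converge for $3-2\Delta_W<{\rm Re}\,\Delta_H<2\Delta_W$. The dS amplitude is a linear combination of two continuations of Eq.~(\ref{eq:main}), given in Eq.~(\ref{eq:dS}).

\section{Unitary gauge}\label{sec:unitary}

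We work in Euclidean AdS with a fixed metric and set $L=e=1$. The nonminimal coupling of the Higgs doublet to the constant curvature is absorbed in $v$ and $m_H$. The loop fields obey normalizable boundary conditions. The external fields solve $\nabla^2h=\eta h$ and $\nabla^\mu F_{\mu\nu}=0$. We take $h$ to be a bulk-to-boundary propagator and $A_\mu$ to have smooth boundary values. The contact diagram then converges for $-1<{\rm Re}\,\Delta_H<4$, and other values are reached by analytic continuation.

With $D=\nabla+iA$, the kinetic operator of the $W$ boson is $E=E_0+\lambda$, where
\begin{equation}\label{eq:E0}
(E_0W)_\nu=-D^\mu(D_\mu W_\nu-D_\nu W_\mu)-iF_{\nu\mu}W^\mu .
\end{equation}
Maxwell's equations imply $E_0D\pi=0$ for every charged scalar $\pi$. The Higgs field enters through $\lambda\to\lambda(1+h/v)^2$, so the triangle and seagull diagrams sum to
\begin{equation}\label{eq:U}
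\Gamma=\frac2v\int h\,U,\qquad U(x)=\lambda\,\tr G(x,x)\Big|_{O(A^2)},\qquad G=E^{-1}.
\end{equation}

We evaluate $U(x)$ in the Fock--Schwinger radial gauge \cite{Novikov} centered at $x$. Let $r$ be the geodesic distance from $x$, with $c=\cosh r$ and $s=\sinh r$. Let $\oint$ denote integration over the unit three-sphere at fixed $r$, and let $\cA_x(c)=\oint\bA^2$, with the gauge field contracted in the unit-sphere metric. Maxwell's equations give
\begin{equation}\label{eq:mean}
(s^2\cA_x')'=s^2\oint F^2,\qquad \cA_x(1)=0 .
\end{equation}
In this gauge the $W$ propagator can be found in closed form at first order in $A$, which is enough to determine $U$. The calculation is given in Appendix A, and its one local term is fixed in Section~\ref{sec:dimreg}. The outcome is
\begin{equation}\label{eq:Uresult}
U(x)=\frac{F^2(x)}{32\pi^2}-\frac1{16\pi^4}\int_1^\infty dc\;\cA_x\,\cH',
\end{equation}
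\begin{equation}\label{eq:H}
\cH=\frac32(1-\lambda)\,\Omega-(3\lambda+1)\,qq_1+(3\lambda-2)\frac{cq^2}{s^2}.
\end{equation}
We have written $q_1=q'$, $q_2=q''$, and
\begin{equation}
X=s^2q_1^2-\lambda q^2,\qquad \Omega=cX+s^2qq_1 .
\end{equation}
The identities involving $q$ in this paper follow from Legendre's equation and its consequences,
\begin{equation}\label{eq:rules}
s^2q_2=\lambda q-2cq_1,\quad s^2q_2'=(\lambda-2)q_1-4cq_2,\quad X'=-2cq_1^2,\quad \Omega'=-2q_1^2 .
\end{equation}
As $c\to1$, $q_1\simeq-1/s^2$, $q_2\simeq2/s^4$ and $X\simeq\Omega\simeq1/s^2$. At large $c$, $q\sim c^{1-\Delta_W}$.

The average of $h$ over a sphere centered at $x$ is a regular radial solution of the Klein--Gordon equation, $s^2\varphi''+4c\varphi'=\eta\varphi$, so it equals $\varphi(c)h(x)$. Averaging over spheres is a symmetric operation, and can be moved from $F^2$ to $h$ in Eq.~(\ref{eq:U}). By Eq.~(\ref{eq:mean}) this replaces $\cA_x$ with $2\pi^2w(c)F^2(x)$, where $w$ is the regular solution of
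\begin{equation}\label{eq:w}
(s^2w')'=s^2\varphi,\qquad w(1)=0 .
\end{equation}
Integrating gives $w'=s^2\varphi'/\eta$ and then Eq.~(\ref{eq:phiw}). The integrals converge absolutely in the stated range of $\Delta_H$. This proves Eq.~(\ref{eq:def}), with
\begin{equation}\label{eq:FH}
F_W=2-8\int_1^\infty dc\;w\,\cH'=2+8\int_1^\infty dc\;w'\,\cH .
\end{equation}

To simplify this, let $N=\int_1^\infty dc\;cw'q^2/s^2$. Integration by parts gives $\int w'\Omega=2S$ and $2\int w'qq_1=2N-J$, so
\begin{equation}\label{eq:three}
F_W=2+24(1-\lambda)S+4(3\lambda+1)J-24N .
\end{equation}
The three integrals are not independent, because
\begin{equation}
\left[\frac{2(\varphi-1)}{\eta}\,\Omega+w'(X-q^2)\right]'
=(\eta+2)\,wq_1^2-(\lambda+1)\,\varphi q^2+\frac{2cw'q^2}{s^2}.
\end{equation}
The bracket vanishes at infinity and equals $\frac12$ at $c=1$. Hence
\begin{equation}\label{eq:relation}
(\eta+2)S-(\lambda+1)J+2N=-\tfrac12 ,
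\end{equation}
and eliminating $N$ from Eq.~(\ref{eq:three}) gives Eq.~(\ref{eq:main}).

\section{Renormalizable gauge}\label{sec:Rxi}

The extra diagrams of the $R_\xi$ gauge \cite{Fujikawa} can be summed by the usual Faddeev--Popov argument, which does not depend on the metric. Let $M=m_W(1+h/v)$, and write the charged Goldstone field as $\phi=M\pi$. When $h$ is on shell, the quadratic action of the charged fields, including the gauge-fixing term, is
\begin{equation}
\int\left[W^\dagger E_0W+M^2|W-D\pi|^2+\frac1\xi\,|\nabla\cdot W-\xi m_WM\pi|^2\right].
\end{equation}
Substitute $W=\widetilde W+D\pi$. Since $E_0D=0$, the action becomes
\begin{equation}
\int\left[\widetilde W^\dagger(E_0+M^2)\widetilde W+\frac1\xi\,|\nabla\cdot\widetilde W-{\cal K}\pi|^2\right],\qquad
{\cal K}=-\nabla\cdot D+\xi m_WM .
\end{equation}
The operator ${\cal K}$ is also the ghost operator. The integral over $\pi$ gives $|\det{\cal K}|^{-2}$, and the two charged ghosts give $|\det{\cal K}|^{2}$. The Jacobian of $\phi\to\pi$ is proportional to $\delta(0)$ in the exponent and is trivial in dimensional regularization. What remains is the unitary-gauge integral over $\widetilde W$. Equation~(\ref{eq:main}) therefore holds for every $\xi$.

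The pure Goldstone loops are easy to isolate. A scalar of dimension $\Delta$ has the free propagator $-Q_{\Delta-2}'(c)/4\pi^2$. In radial gauge $\nabla\cdot A=0$, and $A\cdot\nabla$ annihilates this propagator, so only the seagull diagram survives. The coincident propagator at order $A^2$ is
\begin{equation}
-\frac1{16\pi^4}\int_1^\infty dc\;(Q_{\Delta-2}')^2\,\cA_x .
\end{equation}
With the coupling $(m_H^2/v)\,h|\phi|^2$, this gives
\begin{equation}\label{eq:GB}
F_{GB}=-4\eta\,S_\Delta,\qquad \Delta(\Delta-3)=\xi\lambda ,
\end{equation}
where $S_\Delta$ is the integral $S$ with $\Delta_W$ replaced by $\Delta$.

\section{Dimensional Regularization}\label{sec:dimreg}

Appendix A works in four dimensions with the two ends of the propagator separated. We now relate that calculation to the dimensionally regularized $U$, and derive the first term of Eq.~(\ref{eq:Uresult}).

Introduce the scalar and Feynman-gauge vector propagators
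\begin{equation}
G_0=(D^\dagger D+\lambda)^{-1},\qquad G_1=(E_0+DD^\dagger+\lambda)^{-1}.
\end{equation}
From $E_0D=0$ it follows that $G_1D=DG_0$, the curved-space form of a Ward identity used in Ref.~\cite{Nielsen}. Hence
\begin{equation}\label{eq:split}
\lambda G=\lambda G_1+DG_0D^\dagger .
\end{equation}
Taking the coincident trace and using $\delta(0)=0$,
\begin{equation}\label{eq:Ufinite}
U=\left[\lambda\tr G_1(x,x)+\left(\tfrac12\nabla^2-\lambda\right)G_0(x,x)\right]_{O(A^2)} .
\end{equation}
Both terms are finite in four dimensions. At large $\lambda$ they are given by the heat-kernel coefficient $b_4$ \cite{Gilkey}, whose $F^2$ part is $-F^2/12$ for the scalar and $5F^2/3$ for the vector. Thus
\begin{equation}\label{eq:seven}
\lim_{\lambda\to\infty}U=\frac1{16\pi^2}\left(\frac53+\frac1{12}\right)F^2=\frac{7F^2}{64\pi^2}.
\end{equation}

Now let $T(r)$ be the order-$A^2$ part of $\lambda\tr G(y,x)$, with the indices parallel transported along the geodesic and $y$ averaged over the sphere of radius $r$. By Eq.~(\ref{eq:split}), the singular part of $\lambda G(y,x)$ has a Hadamard expansion whose coefficients are polynomials in $\lambda$, the curvature, and $F_{\mu\nu}$ and its derivatives. Both $\lambda G$ and $F^2$ have mass dimension four. A singular term containing $F^2$ and a power of $\lambda$ therefore vanishes at least as fast as $r^2\ln r$. The difference of the propagators for two masses is consequently continuous at $y=x$ at this order, and needs no regulator:
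\begin{equation}
U_\lambda-U_{\tilde\lambda}=\lim_{r\to0}\left[T_\lambda(r)-T_{\tilde\lambda}(r)\right].
\end{equation}
Appendix A shows that $T(r)$ tends to the integral term of Eq.~(\ref{eq:Uresult}), up to a term independent of $\lambda$. The same is then true of $U$, and the missing term can be found from $\lambda\to\infty$.

In that limit the integral is concentrated at $\rho=\sqrt\lambda\,r=O(1)$, where $q\to K_0(\rho)$ and $\cA_x\to\pi^2r^4F^2(x)/8$. Using $\cH'$ from Eq.~(\ref{eq:Hprime}), it becomes
\begin{equation}
-\frac{F^2}{128\pi^2}\int_0^\infty d\rho\left[12\rho^2K_0\frac{dK_0}{d\rho}-3\rho^3K_0^2-6\rho K_0^2\right]
=\frac{(6+1+3)F^2}{128\pi^2}=\frac{5F^2}{64\pi^2}.
\end{equation}
Comparison with Eq.~(\ref{eq:seven}) gives the local term $F^2/32\pi^2$. This is the constant 2 in Eq.~(\ref{eq:FH}), and it is independent of the curvature. Omitting it would give the curved-space version of the amplitude advocated in Refs.~\cite{GWW,WuWu}.

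\section{Decoupling}\label{sec:decoupling}

Consider first the flat limit $L\to\infty$ at fixed $m_H<2m_W$. At fixed proper distance $r$, we have $q\to K_0(m_Wr)$ and $\varphi\to2I_1(m_Hr)/(m_Hr)$. Integrating the Taylor series of $\varphi$ and $w$ term by term,
\begin{equation}\label{eq:JSflat}
2\lambda J\to\sum_{k=0}^\infty\frac{(k!)^2}{(k+1)(2k+1)!}\left(\frac{m_H^2}{m_W^2}\right)^k=\beta f(\beta),\qquad
2\eta S\to\beta f(\beta)-1 .
\end{equation}
Equation~(\ref{eq:main}) becomes $8+(6-3\beta)(\beta f-1)$, which is Eq.~(\ref{eq:flat}). Equation~(\ref{eq:GB}) likewise reduces to the Goldstone contribution of Ref.~\cite{MZW}. At finite $L$, the large-$c$ expansion of the integrands shows that the $W^+W^-$ cut is replaced by poles at $\Delta_H=2\Delta_W+2k$, $k=0,1,\dots$.

The analog of large spacelike Higgs momentum is $\Delta_H=\frac32+i\rho$ with $\rho\to\infty$. On this line $|\varphi|$ is bounded by its value at $\rho=0$, and $\varphi\to0$ for every $c>1$. By Eq.~(\ref{eq:w}) the same holds for $w$. Dominated convergence in Eq.~(\ref{eq:FH}) gives $F_W\to2$. The $W$ loop therefore fails to decouple at high momentum by the same amount for every $L$.

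In flat space the value 7 is attained only for $m_W\gg m_H$. In AdS it is exact at $\Delta_H=4$, the position of the first pole of the contact diagram. There $\eta=4$, $\varphi=c$ and $w'=s^2/4$, so $N=J/4$. Since $(s^2X)'=-2\lambda cq^2$, we find $J=1/(2\lambda)$, and Eq.~(\ref{eq:relation}) gives $S=1/(24\lambda)$. Thus
\begin{equation}\label{eq:exact7}
F_W=7\qquad\mbox{for }\Delta_H=4\mbox{ and all }m_W>0 .
\end{equation}

This also fixes the first curvature correction for a heavy $W$ boson. We have $w=\frac14(c-1)^2+\frac1{36}(\eta-1)(c-1)^3+\dots$, and each further power of $c-1$ costs a factor $1/\lambda$. The $\lambda^{-2}$ term of $S$ is therefore linear in $\eta$. Its slope follows from Eq.~(\ref{eq:JSflat}), and it vanishes at $\eta=4$. So $S=1/(24\lambda)+(\eta-4)/(180\lambda^2)+\dots$, and in terms of the scalar curvature $R=-12/L^2$,
\begin{equation}\label{eq:heavy}
F_W=7+\frac{11}{30}\,\frac{m_H^2+R/3}{m_W^2}+O(m_W^{-4}).
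\end{equation}
Appendix B obtains the same expansion independently from the heat kernel.

\section{Goldstone-Boson Equivalence Theorem}

As the gauge coupling is turned off at fixed $m_H$ and $L$, only the loop of massless Goldstone bosons should remain \cite{MZW,Shifman2}. In flat space that loop is the number 2. In AdS it is the function $-4\eta S_3$ of Eq.~(\ref{eq:GB}), so the comparison tests both the kernel $\cH$ and the local term.

For $-1<\Delta_H<4$ the limit $\lambda\to0$ can be taken under the integral in Eq.~(\ref{eq:FH}). Then $q=\frac12\ln\frac{c+1}{c-1}$, $q_1=-1/s^2$, and
\begin{equation}
\cH=\frac32\left(\frac c{s^2}-q\right)+\frac q{s^2}-\frac{2cq^2}{s^2}.
\end{equation}
The Goldstone propagator involves $Q_1'=q-c/s^2$. Define
\begin{equation}
\Omega_3=2\int_c^\infty dc\;(Q_1')^2=-2cq^2+q+\frac c{s^2}.
\end{equation}
Direct differentiation gives $s^2[(s^2\Omega_3)'/s^2]'=-4\cH$. Since $s^2\Omega_3\to1$ as $c\to1$, repeated integration by parts with Eq.~(\ref{eq:w}) yields
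\begin{equation}
-4\eta S_3=-2\int s^2\varphi'\,\Omega_3=2+2\int\varphi\,(s^2\Omega_3)'=2+8\int w'\cH .
\end{equation}
The right-hand side is $F_W$ at $\lambda=0$. The equivalence theorem thus holds throughout this range of Higgs masses. The constant 2 arises here as a surface term of a convergent scalar integral, with no use of Section~\ref{sec:dimreg}.

\section{De Sitter Space}

Take the metric $L^2(-d\tau^2+d{\bf x}^2)/\tau^2$ and the Bunch--Davies vacuum, with $m_WL>\frac12$ and $m_H>0$. The observable is the coefficient of $(-\tau)^{\Delta_H}$ in the late-time correlator of $h$ with two photons. We define $F_W^{\rm dS}$ as the ratio of the loop to the contact diagram of $hF^2$ in this correlator, normalized as in Eq.~(\ref{eq:def}).

Rotate the two branches of the in-in contour to $\tau=\pm iz$. On each branch the action of the $W$ boson becomes its Euclidean AdS action, with
\begin{equation}
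\lambda=-m_W^2L^2=\nu^2-\tfrac14,\qquad \eta=-m_H^2L^2 .
\end{equation}
Here $\nu$ is imaginary and $0<{\rm Re}\,\Delta_H<3$. We use the result of Sleight and Taronna \cite{ST} that, for any spin, each rotated propagator is a linear combination of the two AdS propagators $G_{\pm\nu}$ of dimensions $\frac32\pm\nu$.

The coefficients can be read from the transverse modes. For these, $G_{\pm\nu}=\sqrt{zz'}\,I_{\pm\nu}(kz_<)K_\nu(kz_>)$, and the positive-frequency mode is $\sqrt{i\tau/\pi}\,K_\nu(ik\tau)$. Using $K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$, the propagator as a matrix in the branch labels is
\begin{equation}
\Pi_\nu G_\nu+\Pi_{-\nu}G_{-\nu},\qquad
\Pi_\nu=\frac1{2\sin\pi\nu}\begin{pmatrix}ie^{-i\pi\nu}&-1\\-1&-ie^{i\pi\nu}\end{pmatrix}.
\end{equation}
The matrices $\Pi_{\pm\nu}$ are complementary projectors. A photon leg becomes $e^{-kz}/2k$ on both branches, so the photon vertices are proportional to the unit matrix. Terms that mix $G_\nu$ with $G_{-\nu}$ around the loop therefore vanish, as they do for scalar loops of equal mass \cite{McCune,Chen}.

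The Higgs leg becomes an AdS bulk-to-boundary propagator times a phase. On the branch $\tau=\pm iz$, the scale factor in its mode function gives $e^{\mp i\pi/2}$, and its late-time end gives $e^{\mp i\pi(\Delta_H-1)/2}$. The contact diagram thus has weight $2\cos(\pi\Delta_H/2)$, while the loop of $G_\nu$ has weight
\begin{equation}
e^{-i\pi\Delta_H/2}(\Pi_\nu)_{++}+e^{i\pi\Delta_H/2}(\Pi_\nu)_{--}
=\frac{\sin\pi(\nu+\Delta_H/2)}{\sin\pi\nu}.
\end{equation}
For $0<{\rm Re}\,\Delta_H<3$, the AdS diagram and the integrals (\ref{eq:JS}) converge down to ${\rm Re}\,\nu=0$, so Eq.~(\ref{eq:main}) holds there by analytic continuation. Writing $F_\pm$ for its value at $\Delta_W=\frac32\pm\nu$, we obtain
\begin{equation}\label{eq:dS}
F_W^{\rm dS}=\frac{F_++F_-}{2}+\cot(\pi\nu)\tan\!\left(\frac{\pi\Delta_H}{2}\right)\frac{F_+-F_-}{2}.
\end{equation}
The pole at $\Delta_H=1$ is a zero of the contact diagram; the loop itself is finite there.

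\section{Conclusions}

We have extended the $W$ loop amplitude for $H\to\gamma\gamma$, and its gauge independence, from flat space to AdS and dS of any radius. The result is Eq.~(\ref{eq:main}) in AdS and Eq.~(\ref{eq:dS}) in dS. Equation~(\ref{eq:main}) passes three separate analytic tests: the flat limit, the Goldstone-boson limit and the heat-kernel expansion. It shows that the non-decoupling constant is unaffected by curvature, and that the low-energy theorem becomes exact at $\Delta_H=4$.

The calculation is at one loop on a fixed metric, and we have not treated the fermion loops. The curvature terms are irrelevant at colliders. They become important when the curvature scale is comparable to the $W$ mass, as it can be during inflation.

\appendix

\section{Unitary Gauge}

\subsection{Radial gauge}

Set $t=e^u=\tanh(r/2)$, and let a dot denote $\partial_u$. Then
\begin{equation}
ds^2=s^2(du^2+d\Omega_3^2),\qquad dc=s^2du,\qquad st^{\pm1}=c\mp1 .
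\end{equation}
The action of $E_0$ is conformally invariant, so we may work on the cylinder with $E=E_0+\lambda s^2$. Boldface denotes components tangent to the unit sphere.

In the gauge $A_u=0$, Gauss's law and regularity at $r=0$ give $\nabla\cdot\bA=0$. The other Maxwell equations read $\ddot\bA={\rm curl}^2\bA$. The regular solutions are sums of modes $t^n{\bf y}$, where ${\rm curl}\,{\bf y}=\pm n{\bf y}$ and $n\ge2$. It follows that
\begin{equation}
\ddot\cA_x=2\oint\left[\dot\bA^2+({\rm curl}\,\bA)^2\right]=s^4\oint F^2 ,
\end{equation}
which is Eq.~(\ref{eq:mean}).

Modes with different $n$ or different sign of the curl lie in inequivalent representations of $SO(4)$, and do not mix in $U(x)$. It is therefore enough to treat one real mode, with $\cA_x=t^{2n}$. We take the positive sign; the other follows by parity.

\subsection{The propagator at first order}

Let $Y$ be one of the four Cartesian components of the unit vector on the sphere. A sum over the four is implied in quadratic expressions. Let $W$ be $-4\pi^2\lambda\,G(\cdot,x)$ applied to the corresponding basis vector at $x$, so that $EW=0$ for $r>0$.

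At $A=0$ write $W^{(0)}=aY\,du+b\,dY$ and $p=\dot b-a$. The field equations are $\lambda s^2a=3p$ and $\lambda s^2b=\dot p$. The decaying solution with the singularity required by Eq.~(\ref{eq:split}) is
\begin{equation}
p=\lambda s^3q_2,\qquad a=3sq_2,\qquad b=s\left[(\lambda-2)q_1-cq_2\right].
\end{equation}
Now define $\Psi=D(bY)-pY\,du=W^{(0)}+ibYA$. Using $E_0D=0$, we find exactly
\begin{equation}\label{eq:EPsi}
E\Psi=ij-pY\bA^2\,du,\qquad j_u=2p\,\bA\cdot\nabla Y,\qquad {\bf j}=-2npY\bA .
\end{equation}
Hence $W=\Psi+iV+O(A^2)$, where $V$ solves the free equation with source $-j$.

The product $Y{\bf y}$ lies in $(\frac12,\frac12)\otimes(\frac n2,\frac n2-1)$. It contains only a gradient and two transverse harmonics:
\begin{equation}
Y{\bf y}=-\frac{\nabla\chi}{\Lambda}+{\bf z}_++{\bf z}_-,\qquad \chi={\bf y}\cdot\nabla Y,\qquad \Lambda=n^2-1,
\end{equation}
with $-\nabla^2\chi=\Lambda\chi$ and ${\rm curl}\,{\bf z}_\pm=(n\pm1){\bf z}_\pm$. We have $\oint\chi^2=1$. The norm and the helicity of $Y{\bf y}$ give two conditions on $\zeta_\pm=\oint{\bf z}_\pm^2$, namely $\zeta_++\zeta_-=1-1/\Lambda$ and $(n+1)\zeta_++(n-1)\zeta_-=n$. Therefore
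\begin{equation}
\zeta_\pm=\frac{n\pm2}{2(n\pm1)} .
\end{equation}

The radial equations involve $\cL_l=-\partial_u^2+l^2+\lambda s^2$. If $\cL_k\psi=0$, then
\begin{equation}\label{eq:shift}
\cL_l\left(t^{l+k}\psi\right)=-2(l+k)\,t^{l+k}(\partial_u+k)\psi .
\end{equation}
We use this with $\psi=q$ for $k=0$, and with $\psi=sq_1$ for $k=\pm1$.

The transverse parts $v_\pm{\bf z}_\pm$ of $V$ obey $\cL_{n\pm1}v_\pm=2npt^n$. Equation~(\ref{eq:shift}) gives
\begin{equation}\label{eq:vpm}
v_\pm=\lambda t^n\left[-sq_1+\frac{n\,t^{\pm1}}{n\pm1}\,q\right].
\end{equation}
The remaining part of $V$ is $\tilde a\chi\,du+\tilde b\,d\chi$. With $\tilde p=\partial_u\tilde b-\tilde a$, its equations are
\begin{equation}\label{eq:ab}
\lambda s^2\tilde a=\Lambda\tilde p-2pt^n,\qquad \lambda s^2\tilde b=\partial_u\tilde p-\frac{2n}\Lambda\,pt^n .
\end{equation}
Eliminating $\tilde a$ and $\tilde b$,
\begin{equation}
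\cL_n\!\left(\frac{\tilde p}s\right)=-\frac{2\lambda}\Lambda\,t^ns^2(nP+q_2),\qquad P=(\lambda-2)q_1-3cq_2 .
\end{equation}
From Eq.~(\ref{eq:shift}) we have $\cL_n(t^nq)=-2nt^ns^2q_1$ and
\begin{equation}
\cL_n(t^{n\pm1}sq_1)=-2(n\pm1)\,t^ns^2\left[(c\mp1)q_2+q_1\right].
\end{equation}
The source is a linear combination of these three expressions, and we find
\begin{equation}\label{eq:ptilde}
\tilde p=-\frac{2\lambda}\Lambda\,st^n\left[C+\frac{(c+n)q_1}\Lambda\right],\qquad C=\frac{3cq_1-(\lambda+1)q}2 .
\end{equation}

These solutions decay at the boundary like $W^{(0)}$. At $r\to0$ their components are $O(t^{-1})$ or smaller, as the Hadamard expansion requires. Every decaying homogeneous solution in these channels is at least as singular as $t^{-2}$, so none can be added.

\subsection{Second order}

Let ${\bf e}(W)=\dot\bW-\bD W_u$. Green's identity on the region outside a sphere gives
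\begin{equation}
\int_u^0du\oint(E\Psi)^\dagger W=\oint\left[{\bf e}(\Psi)^\dagger\cdot\bW-{\bf\Psi}^\dagger\cdot{\bf e}(W)\right].
\end{equation}
Here ${\bf\Psi}=b\,\bD Y$ and ${\bf e}(\Psi)=ibY\dot\bA+p\,\bD Y$. The $u$ component of $EW=0$ is $\bD\cdot{\bf e}(W)=i\dot\bA\cdot\bW-\lambda s^2W_u$. Integrating by parts on the sphere,
\begin{equation}\label{eq:green}
\int_u^0du\oint(E\Psi)^\dagger W=\oint\left[p\,(\bD Y)^\dagger\cdot\bW-\dot p\,YW_u\right].
\end{equation}
We take the order-$A^2$ part of this equation and divide by $\lambda$.

At small $r$, $p\simeq-\dot p\simeq2\lambda/r$, with relative corrections $O(r^2\ln r)$. The second-order part of $W$ therefore contributes $-16\pi^4T(r)+o(1)$ to the right-hand side. There is also a term $-i(p/\lambda)\oint Y\bA\cdot\bW^{(1)}$, which we return to below.

By Eq.~(\ref{eq:EPsi}), the integrand on the left is $j\cdot V-(pa+2npb)\bA^2$. The gradient channel contributes $2pt^n(\tilde a+n\tilde b)$ to $\oint j\cdot V$. We insert Eq.~(\ref{eq:ab}) and integrate the term in $\partial_u\tilde p$ by parts. With Eqs.~(\ref{eq:vpm}) and (\ref{eq:ptilde}), the left-hand side becomes $\int dc\;t^{2n}I_n$, where
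\begin{align}
I_n={}&-3s^2q_2^2-2ns^2q_2\left[(\lambda-2)q_1-cq_2\right]\nonumber\\
&+2n\lambda q_2\sum_\pm\zeta_\pm\left[s^2q_1-\frac{n(c\mp1)}{n\pm1}\,q\right]\nonumber\\
&+\frac4\Lambda(nP+q_2)\left[C+\frac{(c+n)q_1}\Lambda\right]-4s^2q_2^2\left(2+\frac1\Lambda\right).
\end{align}
The three lines come from $pa+2npb$, the transverse channels and the gradient channel.

This expression is invariant under the reflection $(n,c,q_1)\to(-n,-c,-q_1)$ at fixed $q$ and $q_2$. Its partial fraction decomposition in $n$ is
\begin{equation}
I_n=-11s^2q_2^2-4nq_1q_2+\left[\frac{Z_2}{(n+1)^2}+\frac{Z_1}{n+1}+\mbox{reflection}\right],
\end{equation}
with
\begin{align}
Z_2&=(c-1)\left[q_1(q_2-P)-\lambda qq_2\right],\\
Z_1&=\lambda(c-1)qq_2-\lambda s^2q_1q_2-2(q_2-P)C+2s^2q_2^2+q_1(cq_2-P).
\end{align}

All dependence on $n$ can now be removed. Let $\doteq$ denote equality under $\int dc\;t^{2n}$, up to surface terms. For any function $\Phi(c)$,
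\begin{equation}\label{eq:ibp}
\frac{t^2\Phi'}{n+1}\doteq-\frac{2\Phi}{(c+1)^2},\qquad -2n\Phi\doteq(s^2\Phi)' .
\end{equation}
Equation~(\ref{eq:rules}) gives $Z_2=-t^2[(c+1)s^2q_1q_2]'$. The double pole is therefore equivalent to $2(c-1)q_1q_2/(n+1)$. The total residue is then
\begin{align}
Z_1+2(c-1)q_1q_2={}&(4c+2)s^2q_2^2-\left[2(\lambda-1)s^2+(c-1)(c-2)\right]q_1q_2\nonumber\\
&+(\lambda-2)(c-1)q_1^2+q(q_2-P).
\end{align}
Differentiation shows that this equals $t^2\Phi_1'$, where
\begin{align}
\Phi_1={}&-(c+1)^2q_2(q+s^2q_2)+(c+1)qq_1-\tfrac12q^2\nonumber\\
&-\tfrac12(c+1)(2c-1)q_1^2-\tfrac12(\lambda-1)X-\tfrac12\left(\lambda-\tfrac52\right)\Omega .
\end{align}
By Eq.~(\ref{eq:ibp}) the pole terms are equivalent to $-2\Sigma$, where $\Sigma$ is $\Phi_1/(c+1)^2$ plus its reflection:
\begin{equation}
\Sigma=-2s^2q_2^2+\left(\lambda-6-\frac6{s^2}\right)q_1^2+(2\lambda+1)\frac{cqq_1}{s^2}-(\lambda-1)^2\frac{q^2}{s^2}+(3\lambda-2)\frac{q^2}{s^4}.
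\end{equation}
Hence $I_n\doteq-11s^2q_2^2+2(s^2q_1q_2)'-2\Sigma$. Eliminating $q_2$,
\begin{equation}\label{eq:Hprime}
I_n\doteq-4q_1^2+(12\lambda-2)\frac{cqq_1}{s^2}+(2-4\lambda-3\lambda^2)\frac{q^2}{s^2}+(4-6\lambda)\frac{q^2}{s^4}=\cH' ,
\end{equation}
with $\cH$ as in Eq.~(\ref{eq:H}). The integral of $t^{2n}\cH'$ converges for all $n\ge2$.

It remains to account for the surface terms, including the term in $\bW^{(1)}$ set aside above. They vanish at the boundary. At $r\to0$ each is $O(t^{2n-4})$, so only $n=2$ survives. Its limit involves only the leading singularities $q_1\simeq-1/s^2$ and $q_2\simeq2/s^4$, with coefficients independent of $\lambda$. The one case that needs comment is the reflection of $\Phi_1$. There $\lambda$ multiplies $X-\Omega$, which is only logarithmically singular and so drops out.

Summing over modes, we conclude that
\begin{equation}
T(r)=-\frac1{16\pi^4}\int_1^\infty dc\;\cA_x\,\cH'+(\mbox{independent of }\lambda)+o(1),
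\end{equation}
which is the statement used in Section~\ref{sec:dimreg}.

\section{Heat-Kernel Check}

For an operator $-D^2-{\cal E}+m^2$ with bundle curvature ${\cal F}_{\mu\nu}$, the coincident propagator at order $F^2$ has the expansion $(b_4/m^2+b_6/m^4+\dots)/16\pi^2$. On unit AdS, the terms of Gilkey's coefficient \cite{Gilkey} that contribute are
\begin{align}
360\,b_6=\tr\big[&8(\nabla_\rho{\cal F}_{\mu\nu})^2+12{\cal F}^{\mu\nu}\nabla^2{\cal F}_{\mu\nu}-60{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}\nonumber\\
&+60{\cal E}\nabla^2{\cal E}+30(\nabla{\cal E})^2-360{\cal E}^2+30{\cal E}{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}\big].
\end{align}
On shell, $\nabla^2F_{\mu\nu}=-4F_{\mu\nu}$. Under the integral with $h$, we may therefore replace $(\nabla_\rho F_{\mu\nu})^2$ by $(\frac12\eta+4)F^2$.

For $G_0$ we have $m^2=\lambda$, ${\cal E}=0$ and ${\cal F}=iF$, which gives $b_6=(19-\eta)F^2/90$.

For $G_1$ we have $m^2=\lambda-3$ and ${\cal E}_{\mu\nu}=2iF_{\mu\nu}$, and ${\cal F}$ also contains the Riemann tensor. The first line gives four times the scalar result. The four terms of the second line give $-960$, $60\eta+480$, $-1440$ and $-240$, times $F^2$. Thus $b_6=(11\eta-464)F^2/90$.

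Inserting these in Eq.~(\ref{eq:Ufinite}),
\begin{equation}
\frac{F_W}4=\frac53+\frac{11\eta-14}{90\lambda}+\left(\frac\eta2-\lambda\right)\left(-\frac1{12\lambda}+\frac{19-\eta}{90\lambda^2}\right)+\dots
=\frac74+\frac{11(\eta-4)}{120\lambda}+\dots,
\end{equation}
in agreement with Eq.~(\ref{eq:heavy}).

\begin{thebibliography}{99}
\bibitem{Ellis} J.~Ellis, M.~K.~Gaillard and D.~V.~Nanopoulos, Nucl.\ Phys.\ B {\bf 106}, 292 (1976).
\bibitem{Shifman} M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin and V.~I.~Zakharov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 30}, 711 (1979).
\bibitem{GWW} R.~Gastmans, S.~L.~Wu and T.~T.~Wu, arXiv:1108.5322; arXiv:1108.5872.
\bibitem{MZW} W.~J.~Marciano, C.~Zhang and S.~Willenbrock, Phys.\ Rev.\ D {\bf 85}, 013002 (2012), arXiv:1109.5304.
\bibitem{Shifman2} M.~Shifman, A.~Vainshtein, M.~B.~Voloshin and V.~Zakharov, arXiv:1109.1785.
\bibitem{WuWu} T.~T.~Wu and S.~L.~Wu, Nucl.\ Phys.\ B {\bf 914}, 421 (2017).
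\bibitem{MV} K.~Melnikov and A.~Vainshtein, arXiv:1601.00406.
\bibitem{GM} J.~Gegelia and U.-G.~Mei{\ss}ner, Nucl.\ Phys.\ B {\bf 934}, 1 (2018).
\bibitem{Duch} P.~Duch, M.~D\"utsch and J.~M.~Gracia-Bond\'{\i}a, arXiv:2011.12675.
\bibitem{Nielsen} N.~K.~Nielsen, arXiv:1312.6280.
\bibitem{Aharony} O.~Aharony, L.~F.~Alday, A.~Bissi and E.~Perlmutter, arXiv:1612.03891.
\bibitem{Cardona} C.~Cardona, arXiv:1708.06339.
\bibitem{Pimentel} G.~L.~Pimentel and T.~Westerdijk, arXiv:2601.00952.
\bibitem{Henn} J.~M.~Henn, J.~Mei and Q.~Yang, arXiv:2608.17877.
\bibitem{McCune} A.~McCune, arXiv:2610.10921; arXiv:2611.31214.
\bibitem{Chen} Q.~Chen, Z.~Qin and Y.~Yin, arXiv:2612.21264.
\bibitem{Ankur} Ankur, D.~Carmi and L.~Di Pietro, arXiv:2306.05551.
\bibitem{Bianchi} E.~Bianchi, S.~Ployet, C.~Sleight and M.~Taronna, arXiv:2610.18782.
\bibitem{Novikov} V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Fortsch.\ Phys.\ {\bf 32}, 585 (1984).
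\bibitem{Fujikawa} K.~Fujikawa, B.~W.~Lee and A.~I.~Sanda, Phys.\ Rev.\ D {\bf 6}, 2923 (1972).
\bibitem{Gilkey} P.~B.~Gilkey, J.\ Diff.\ Geom.\ {\bf 10}, 601 (1975); D.~V.~Vassilevich, Phys.\ Rept.\ {\bf 388}, 279 (2003).
\bibitem{ST} C.~Sleight and M.~Taronna, JHEP {\bf 12} (2021) 074, arXiv:2109.02725.
\end{thebibliography}

\end{document}
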